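\documentclass[a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\db}{\overline\partial}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Product structure of the Kuranishi spaces of logarithmic pairs and semistable parabolic Higgs bundles}
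\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a compact K\"ahler manifold, $D$ a simple normal crossing divisor, and $(E_*,\theta)$ a semistable parabolic Higgs bundle with vanishing discriminant. If $D\neq\emptyset$, we assume that the K\"ahler class is rational. We show that, up to an explicit smooth factor, the Kuranishi space of $(X,D,E_*,\theta)$ is the product of the Kuranishi space of $(E_*,\theta)$ and the Noether--Lefschetz locus of the first Chern class. When $c_1(E_*)=0$, it is the product of the Kuranishi spaces of $(E_*,\theta)$ and $(X,D)$. Ono proved this for $D=\emptyset$ and polystable Higgs bundles with vanishing Chern classes. His proof uses formality, which fails in the logarithmic case. We replace it by a vanishing theorem for the Atiyah classes of $\lambda$-connections, proved with the inverse Cartier transform modulo $p^N$.
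\end{abstract}

\section{Introduction}
Let $X$ be a connected compact complex manifold of dimension $n$, and let $D$ be a simple normal crossing divisor, possibly empty. A parabolic Higgs bundle $(E_*,\theta)$ of rank $r$ consists of a holomorphic bundle $E$, weighted flags along the components of $D$, and a logarithmic Higgs field $\theta$ preserving the flags. We may deform $(X,D)$, the Higgs bundle, or both at once. This gives three Kuranishi spaces, which we regard as possibly non-reduced analytic germs. We ask when
\begin{equation}\label{product}
Kur_{(X,D,E_*,\theta)}\simeq Kur_{(E_*,\theta)}\times Kur_{(X,D)}.
\end{equation}

For $D=\emptyset$, the Kuranishi space of joint deformations was constructed by Huang \cite{Hu} for vector bundles and by Ono \cite{O1} for Higgs bundles. Ono \cite{O2} then proved \eqref{product} when $X$ is K\"ahler and $(E,\theta)$ is polystable with vanishing Chern classes. Kasuya and Purho \cite{KP} gave a short proof for Hermitian flat bundles, and showed that \eqref{product} can fail on non-K\"ahler nilmanifolds. For Riemann surfaces, Cao \cite{Ca} uses Kuranishi charts to construct the universal moduli space of $\mathrm{SL}_r$-Higgs bundles and to describe it locally over Teichm\"uller space.

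Put $\Delta(E_*)=2rc_2(E_*)-(r-1)c_1(E_*)^2$. We work under the following hypothesis, whose last condition is empty when $n=1$.
\begin{itemize}
\item[(H)] $(X,\omega)$ is K\"ahler, $[\omega]$ is rational if $D\ne\emptyset$, $(E_*,\theta)$ is $\omega$-semistable, and $\Delta(E_*)\,\omega^{n-2}=0$.
\end{itemize}
The parabolic weights are arbitrary real numbers, and the eigenvalues and Jordan types of the residues of $\theta$ are arbitrary.

Let $NL\subset Kur_{(X,D)}$ be the Noether--Lefschetz locus of $c_1(E)$. It is the zero scheme of the image of $c_1(E)$ in the vector bundle with fibres $H^2(X_t,\cO_{X_t})$. Let $e$ be the rank of
\[
H^0(X,T_X(-\log D))\to H^1(X,\cO_X),\qquad \xi\mapsto\xi\lrcorner\, c_1(E).
\]

\begin{theorem}[Theorem \ref{main}]\label{intro}
Under \textup{(H)} there is an isomorphism of analytic germs over $Kur_{(X,D)}$
\[
Kur_{(X,D,E_*,\theta)}\times(\C^e,0)\simeq Kur_{(E_*,\theta)}\times NL .
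\]
The decomposition \eqref{product} holds if and only if $e=0$ and $NL=Kur_{(X,D)}$. In particular it holds if $c_1(E_*)=0$ in $H^2(X,\mathbb R)$.
\end{theorem}

Compared with the decomposition of \cite{O2}, this allows logarithmic poles and parabolic structures, replaces polystability by semistability, and removes the condition on $c_1$. Neither semistability nor the condition on $\Delta$ can be dropped (Example \ref{K3}). We do not treat a non-empty divisor together with an irrational K\"ahler class. In particular, the logarithmic case on non-projective manifolds is not settled here.

\begin{corollary}[Corollary \ref{curve}]
On a compact Riemann surface, \eqref{product} holds for every semistable parabolic Higgs bundle, except when $X$ is elliptic, $D=\emptyset$ and $\deg E\neq0$.
\end{corollary}

The proof in \cite{O2} rests on the formality of the differential graded Lie algebra (DGLA) of a harmonic bundle. For $D\ne\emptyset$, formality fails even for the trivial bundle, and $Kur_{(E_*,\theta)}$ can be a cubic cone (Example \ref{cubic}). We use instead a condition $(\mathrm{At}_0)$ on the deformations of $(E_*,\theta)$ to $\lambda$-connections on the fixed manifold $X$: their trace-free Atiyah classes vanish. See Definition \ref{At}. There are two main steps.

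\begin{theorem}[Theorem \ref{vanishing}]\label{i2}
Hypothesis \textup{(H)} implies $(\mathrm{At}_0)$.
\end{theorem}

\begin{theorem}[Theorem \ref{split}]\label{i3}
On any compact complex manifold, $(\mathrm{At}_0)$ implies that the trace-free part of the joint deformation space is a product over $Kur_{(X,D)}$.
\end{theorem}

These are nonabelian analogues of the degeneration theorem of Deligne--Illusie \cite{DI} and of Deligne's base change theorem \cite{D1}. Simpson \cite{S2} proved that the moduli space of $\lambda$-connections on a projective manifold is locally a product over the $\lambda$-line. In the logarithmic case, the closest work to Theorem \ref{i2} that we know is that of Bakker, Brunebarbe and Tsimerman \cite{BBT}. For a fixed variety, they study the Deligne--Hitchin space along the preferred sections of tame purely imaginary harmonic bundles, using mixed twistor $\mathcal D$-modules.

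Our proof in the logarithmic case uses no harmonic metric. It uses the Cartier transform of Ogus--Vologodsky \cite{OV} and Schepler \cite{Sc}, which was lifted modulo $p^N$ by Shiho \cite{Sh} and Xu \cite{Xu}, and locally in the logarithmic case by Fersi \cite{Fe}. We prove the special case that we need, gluing by Taylor's formula as in \cite{Fa,LSZ}. The idea that semistability keeps inverse Cartier transforms in a bounded family comes from \cite{LSZ,La2}.

\section{Deformation of parabolic Higgs pairs}
\subsection{Parabolic Higgs bundles}
Write $D=\bigcup_{i\in\Sigma}D_i$. Our parabolic bundles are locally abelian \cite{IS}. Thus $E_*$ is a family of subsheaves $E_\alpha\subset E(*D)$, $\alpha\in\mathbb R^\Sigma$, such that locally
\[
E_\alpha=\bigoplus_j\cO_X\Big(-\sum_i\lceil\alpha_i-w_{ij}\rceil D_i\Big)e_j
\]
for a frame $e_1,\dots,e_r$ of $E=E_0$ and weights $w_{ij}\in[0,1)$. The sheaf $\End E_*$ of endomorphisms preserving all $E_\alpha$ is locally free. It depends only on the flags in the $E|_{D_i}$. A Higgs field is a section $\theta$ of $\End E_*\otimes\Omega^1_X(\log D)$ with $\theta\wedge\theta=0$. When all weights are zero, we speak of a logarithmic Higgs bundle.

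We have $c_1(E_*)=c_1(E)+\sum w_{ij}[D_i]$. For fixed flags, $\Delta(E_*)$ is a polynomial of degree at most two in the weights, with rational coefficients. Semistability means slope semistability with respect to saturated $\theta$-invariant subsheaves, with their induced weights.

\subsection{DGLA}
For a locally free sheaf $G$, put
\[
\cA^j(G)=\bigoplus_{p+q=j}A^{0,q}(G\otimes\Omega_X^p(\log D)).
\]
Set
\[
\cA=\cA(\cO_X),\qquad K=\cA(\End E_*)=K_0\oplus\cA\cdot\mathrm{id},\qquad KS^j=A^{0,j}(T_X(-\log D)).
\]
Here $K_0$ is the trace-free part. Elements of $\cA\cdot\mathrm{id}$ are called \emph{scalar}. Brackets of operators are graded commutators.

For $\phi\in KS$, let $\iota_\phi$ be the contraction and put $\cL_\phi=[\iota_\phi,\partial]$. On $\cA$ we have the Cartan identities
\[
[\db,\iota_\phi]=\iota_{\db\phi},\qquad[\cL_\phi,\iota_\psi]=\iota_{[\phi,\psi]},\qquad[\iota_\phi,\iota_\psi]=0 .
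\]
Let $A$ be an Artin local $\C$-algebra, and let $\phi\in KS^1\otimes\m_A$ satisfy $\db\phi+\frac12[\phi,\phi]=0$. Then $(\db+\lambda\partial+\cL_\phi)^2=0$. If $\lambda$ is invertible, expanding the exponential gives the standard formula (cf.\ \cite{FM})
\begin{equation}\label{cartan}
e^{\iota_\phi/\lambda}\,(\db+\lambda\partial)\,e^{-\iota_\phi/\lambda}=\db+\lambda\partial+\cL_\phi .
\end{equation}

An \emph{operator over} a derivation $\delta$ of $\cA$ is a graded operator $P$ on $\bigcup_\alpha\cA(E_\alpha)$ which preserves each $\cA(E_\alpha)$ and satisfies the Leibniz rule with respect to $\delta$. The operators over $0$ are the elements of $K$. The map $[P,\cdot\,]$ preserves both $K_0$ and the scalars. The operator $\D_0=\db_E+\theta$ is over $\db$. Using a partition of unity, fix a logarithmic $(1,0)$-connection $\partial_E$ which is an operator over $\partial$. Then $\cL^E_\phi=[\iota_\phi,\partial_E]$ is over $\cL_\phi$.

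Let $L^j=\{\cL^E_\phi+a:\phi\in KS^j,\ a\in K^j\}$. With the commutator and the differential $[\D_0,\cdot\,]$, this is a DGLA, and there is an exact sequence
\begin{equation}\label{exact}
0\to K\to L\to KS\to0 .
\end{equation}
The DGLA $L$ is the Dolbeault resolution of
\[
\mathrm{At}(E_*)\to\End E_*\otimes\Omega^1_X(\log D)\to\End E_*\otimes\Omega^2_X(\log D)\to\cdots,
\]
where $\mathrm{At}(E_*)$ is the sheaf of infinitesimal automorphisms of $(X,D,E_*)$. It governs the deformations of $(X,D,E_*,\theta)$ in which $D$ keeps normal crossings and $E_*$ stays locally abelian with the same weights. For $D=\emptyset$ it is the DGLA of \cite{O1,O2}, up to sign conventions.

\subsection{Kuranishi space}
The complexes in \eqref{exact} are elliptic, so they are analytic DGLAs for the Sobolev norms. We recall the following from \cite{GM2}. Choose a closed complement $C$ of the coboundaries in degree one. The small Maurer--Cartan elements in $C$ form a finite-dimensional analytic germ, the Kuranishi space. Its $A$-points are the Maurer--Cartan elements in $C\otimes\m_A$. Its isomorphism class is independent of $C$ and invariant under quasi-isomorphisms. The three germs in \eqref{product} are $Kur_L$, $Kur_K$ and $Kur_{KS}$.

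Let $C_X\subset KS^1$, $C_0\subset K_0^1$ and $C_1\subset\cA^1$ be the complements given by Hodge theory. Let $\HH\subset C_1$ be the space of harmonic elements. Since $\cA$ is abelian,
\[
Kur_{(E_*,\theta)}=Kur_{K_0}\times\HH .
\]

\subsection{$\lambda$-connections}
Let $A$ be an Artin local $\C$-algebra, $\lambda\in\m_A$ and $a\in K^1\otimes\m_A$. Put
\[
\D=\D_0+\lambda\partial_E+a .
\]
Both $\D^2$ and $[\D,\partial_E]$ lie in $K^2\otimes A$. We call $\D$ a \emph{$\lambda$-deformation} if $\D^2=0$, and a \emph{projective $\lambda$-deformation} if $\D^2$ is scalar.

\begin{definition}\label{At}
We say that $(E_*,\theta)$ satisfies
\begin{itemize}
\item[$(\mathrm{At})$] if for every $A$ and every $\lambda$-deformation $\D$ over $A$ there is $b\in K^1\otimes A$ with $[\D,\partial_E+b]=0$;
\item[$(\mathrm{At}_0)$] if for every $A$ and every projective $\lambda$-deformation $\D$ over $A$ there is $b\in K^1\otimes A$ such that $[\D,\partial_E+b]$ is scalar.
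\end{itemize}
\end{definition}

These conditions do not depend on $\partial_E$. In $(\mathrm{At}_0)$ the scalar parts of $a$ and $b$ play no role. For a logarithmic Higgs bundle, the $\lambda$-deformations describe the bundles with integrable logarithmic $\lambda$-connection on $X\times\Spec A$ which reduce to $(E,\theta)$. Condition $(\mathrm{At})$ says that each of them extends to an integrable $(\lambda+\epsilon)$-connection over $A[\epsilon]$, where $\epsilon^2=0$. The obstruction is the class of $[\D,\partial_E]$, which we call the Atiyah class.

For a complete local algebra $A$, write $V\hot A=\varprojlim V\otimes A/\m^j$.

\begin{lemma}\label{slice}
Let $A$ be a complete Noetherian local $\C$-algebra and $J\subset\m_A$ an ideal. Let $\D=\D_0+\lambda\partial_E+\cL^E_\phi+a$, where $\lambda,\phi,a$ have coefficients in $\m_A$ and $a$ is trace-free. Suppose that $a$ takes values in $C_0$ modulo $J$. Then conjugation by $e^f$, for some $f\in K^0_0\hot J$, moves $a$ into $C_0\hot\m_A$. The same holds for $K$ and $C_0\oplus C_1$.
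\end{lemma}
\begin{proof}
Suppose that the coboundary component of $a$ is $[\D_0,f]$, where $f$ has coefficients in $\m^jJ$. After conjugation by $e^f$, this component has coefficients in $\m^{j+1}J$. Iterate.
\end{proof}

The functor of pairs $(\lambda,a)$ which give a projective $\lambda$-deformation with $a\in C_0\otimes\m_A$ preserves fibre products and has finite-dimensional tangent space. So it is pro-represented by a complete Noetherian local $\C[[\lambda]]$-algebra $R$. The quotient $R/\lambda$ is the complete local ring of $Kur_{K_0}$. Likewise, the $\lambda$-deformations with $a\in(C_0\oplus C_1)\otimes\m_A$ are pro-represented by a ring $\widetilde R$.

\section{Harmonic bundles}
In this section $D=\emptyset$.

\begin{proposition}\label{kahler}
If $D=\emptyset$, then \textup{(H)} implies $(\mathrm{At}_0)$.
\end{proposition}
\begin{proof}
We first prove $(\mathrm{At})$ for a semistable Higgs bundle with $c_1(E)\omega^{n-1}=\ch_2(E)\omega^{n-2}=0$. By \cite{NZ}, it has a filtration by Higgs subbundles whose quotients $G_i$ carry harmonic metrics. Identify $E$ smoothly with $G=\bigoplus G_i$. Let $D''_G=\db_G+\theta_G$ and $D'_G=\partial_h+\theta_G^\dagger$ be the operators of this harmonic bundle. They anticommute and have square zero. A $\lambda$-deformation of $(E,\theta)$ has the form
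\[
\D=D''_G+\lambda D'_G+c,\qquad c\in\cA^1(J),\qquad J=\bigoplus_{i<j}\Hom(G_j,G_i)\oplus(\End G\otimes\m_A).
\]
The algebra bundle $J$ is nilpotent and contains $\lambda\cdot\mathrm{id}$. Each power $J^k$ is a sum of the bundles $\Hom(G_j,G_i)$ tensored with ideals of $A$. Hence the filtration by the $J^k$ splits as a filtration of harmonic bundles.

Suppose that $[\D,D'_G]=D'_Gc$ takes values in $J^k$. This holds for $k=1$. The image of $D'_Gc$ in $\cA^2(J^k/J^{k+1})$ is $D'_G$-exact, by the splitting. It is $D''_G$-closed, since $[\D,[\D,D'_G]]=0$. The $D'D''$-lemma \cite[Lemma 2.1]{S1} gives $f\in\cA^0(J^k)$ with $D'_Gc\equiv D'_GD''_Gf$ modulo $J^{k+1}$. Conjugation by $e^f$ replaces $c$ by $c-D''_Gf$ modulo $J^{k+1}$, so it raises $k$ by one. After finitely many steps we have $[g\D g^{-1},D'_G]=0$ for a gauge transformation $g$. Taking $\partial_E+b=g^{-1}D'_Gg$ proves $(\mathrm{At})$.

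Now assume (H). Semistability is equivalent to the existence of approximate Hermitian--Einstein structures \cite{LZ}, so the Higgs bundle $\End E$ is semistable. It has $c_1=0$ and $\ch_2=-\Delta(E)$, and hence satisfies $(\mathrm{At})$. A projective $\lambda$-deformation $\D$ of $E$ induces a $\lambda$-deformation $\D^{\mathrm{ad}}$ of $\End E$. Thus
\[
\mathrm{ad}[\D,\partial_E]+[\D^{\mathrm{ad}},b]=0
\]
for some $b$. Let $\rho$ be a $\mathrm{GL}_r$-equivariant left inverse of $\mathrm{ad}:\mathfrak{sl}_r\to\End(\mathfrak{gl}_r)$. Applying $\rho$ shows that $[\D,\partial_E+\rho(b)]$ is scalar.
\end{proof}

\section{Inverse Cartier transform}
We now turn to projective $X$, with an ample divisor $H$. In this section all forms, vector fields and connections are logarithmic, and all $\lambda$-connections are integrable. We use GAGA freely. We also use the openness of semistability in families, and the following results.

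\begin{theorem}[Langer]\label{langer}
Let $(E,\theta)$ be a torsion-free semistable logarithmic Higgs sheaf on $(X,D)$.
\begin{itemize}
\item[(a)] $\Delta(E)H^{n-2}\geq0$.
\item[(b)] Suppose that $c_1(E)=0$ in $H^2(X,\mathbb Q)$. Then all rational Chern classes of $E$ vanish if and only if $E$ is locally free and $\Delta(E)H^{n-2}=0$.
\item[(c)] There is a filtration $N^\bullet$ of $E$ with $\theta N^i\subset N^{i-1}\otimes\Omega^1_X(\log D)$ whose associated graded Higgs sheaf is torsion-free and semistable.
\end{itemize}
Moreover:
\begin{itemize}
\item[(d)] On the geometric fibres of a polarized smooth projective family over a base of finite type over $\mathbb Z$, the torsion-free sheaves with given Hilbert polynomial and bounded maximal slope form a bounded family.
\end{itemize}
\end{theorem}

For (a) and (b) see \cite[Theorems 1.9 and 2.2, and \S2.3]{La3}. The statements there for liftable pairs in characteristic $p\ge r$ pass to $\C$ by spreading out. Part (c) is \cite[Theorem 5.5]{La2}, and (d) is \cite[Theorem 4.4]{La1}.

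\subsection{The transform modulo $p^N$}
Let $k$ be an algebraically closed field of characteristic $p$, let $W=W(k)$, and let $\sigma$ be the Frobenius automorphism. Let $Y$ be a polarized smooth projective $W$-scheme with connected fibres and a relative simple normal crossing divisor. Put $Y'=Y\otimes_{W,\sigma}W$, and let $F:Y_k\to Y'_k$ be the relative Frobenius. Fix $\ell\geq2$ and assume that
\[
p>2r\ell^2 .
\]
Let $B$ be an Artin local $W$-algebra with residue field $k$ and $\m_B^\ell=0$. A coherent sheaf with $p$-connection $(M,\nabla)$ on $Y'_B$ is \emph{small} if every product of $r\ell$ operators $\nabla_\xi$ vanishes. A deformation over $B$ of a Higgs bundle on $Y'_k$ with $\theta^r=0$ is small, since a product of $r$ such operators maps $\m_B^jM$ into $\m_B^{j+1}M$.

Let $U$ be a sufficiently small affine open subset of the $p$-adic completion of $Y$. Then $F$ has a lift $\Phi:U\to U'$ which pulls back each boundary component to $p$ times the corresponding component. The maps $\zeta=p^{-j}\Phi^*$ on $j$-forms give a morphism of differential graded algebras
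\[
\zeta:(\Omega^\bullet_{U'}(\log),pd)\to(\Omega^\bullet_U(\log),d).
\]
Hence $f\otimes m\mapsto df\otimes m+f\zeta(\nabla m)$ is an integrable connection on $\Phi^*M$.

\begin{lemma}\label{glue}
For small $M$, these local connections glue to a connection $C^{-1}M$ on $Y_B$, functorially in $M$ and $B$.
\end{lemma}
\begin{proof}
Choose coordinates $t_i$ on $U'$ such that the $d\log t_i$ form a basis of $\Omega^1_{U'}(\log)$. Let $\delta_i$ be the dual vector fields. The operators $\nabla_i=\nabla_{\delta_i}$ commute. For two lifts $\Phi_0,\Phi_1$, put $h_i=p^{-1}\log(\Phi_1^*t_i/\Phi_0^*t_i)\in\cO_U$. Then
\begin{equation}\label{taylor}
\Phi_1^*f=\sum_I\frac{(ph)^I}{I!}\,\Phi_0^*(\delta^If),
\end{equation}
since both sides are ring homomorphisms which agree modulo $p$ and on the $t_i$. Define
\[
G(m)=\sum_{|I|<p}\frac{h^I}{I!}\otimes\nabla^Im\ \in\ \Phi_0^*M .
\]
The terms with $|I|\geq r\ell$ vanish, as do the terms of \eqref{taylor} with $|I|\ge\ell$ over $B$. So the truncation does not affect the following identities.

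The Leibniz rule and \eqref{taylor} give $G(fm)=\Phi_1^*(f)G(m)$. Thus $G$ defines a map $\Phi_1^*M\to\Phi_0^*M$. It is horizontal because $\zeta_1(d\log t_i)=\zeta_0(d\log t_i)+dh_i$. For three lifts the functions $h_i$ add, so the maps $G$ satisfy the cocycle condition.

It remains to show that $G$ does not depend on the coordinates. Let $t'_i$ be other coordinates, with $d\log t'_i=\sum_ja_{ij}\,d\log t_j$. Define a ring homomorphism $\Phi^*_\tau$ by replacing $h$ by $\tau h$ in \eqref{taylor}, and put $h'_i(\tau)=p^{-1}\log(\Phi^*_\tau t'_i/\Phi_0^*t'_i)$. Then
\[
h'_i(0)=0,\qquad \frac{dh'_i}{d\tau}=\sum_jh_j\Phi^*_\tau a_{ij}.
\]
So the coefficient of $\tau^j$ in $h'_i$ is divisible by $p^{j-1}/j!$, and $h_i'$ has degree at most $\ell$ over $B$. Let $G'_\tau$ be defined like $G$, using $t'$ and $h'(\tau)$. It is a polynomial in $\tau$ of degree less than $r\ell^2<p$, and it is $\Phi^*_\tau$-semilinear as above. Therefore
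\[
\frac d{d\tau}G'_\tau(m)=\sum_i\frac{dh'_i}{d\tau}\,G'_\tau(\nabla'_im)=\sum_jh_j\,G'_\tau(\nabla_jm).
\]
Its Taylor expansion at $\tau=0$ now gives $G'_1=G$.
\end{proof}

\begin{lemma}\label{cartier}
Let $(E,\theta)$ be a Higgs bundle of rank $r$ on $Y'_k$ with $\theta^r=0$, and put $V=C^{-1}E$.
\begin{itemize}
\item[(a)] $V$ and $F^*E$ have the same class in $K$-theory.
\item[(b)] If $(E,\theta)$ is semistable, then $V$ is a semistable connection.
\item[(c)] Let $I\subset\m_B$ be an ideal, and let $M$ be a bundle with $p$-connection over $B/I$ which deforms $(E,\theta)$. Then every lift of $C^{-1}M$ to a bundle with connection over $B$ is the transform of a lift of $M$.
\end{itemize}
\end{lemma}
\begin{proof}
Over $k$, the functor $C^{-1}$ is exact because $F$ is flat. It sends $(M,0)$ to $F^*M$ with its canonical connection. A nilpotent Higgs sheaf is an iterated extension of sheaves with zero Higgs field. This proves (a).

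Fix $U$ and $\Phi$. For every nilpotent Higgs sheaf $M$ on $U'_k$, the map
\begin{equation}\label{qis}
\zeta:M\otimes\Omega^\bullet_{U'_k}(\log)\to F_*\big(\Phi^*M\otimes\Omega^\bullet_{U_k}(\log)\big)
\end{equation}
is a quasi-isomorphism. Indeed, for $M=\cO$ this is the logarithmic Cartier isomorphism \cite[Theorem 7.2]{Ka}. Both complexes are then bounded complexes of flat $\cO_{U'_k}$-modules, so the case of zero Higgs field follows by tensoring. The general case follows by taking extensions.

(b) At the generic point, $V$ is an iterated extension of trivial connections of rank one. So a nonzero invariant subspace contains a nonzero horizontal vector. By \eqref{qis} this vector is $1\otimes x$ with $\theta x=0$. Dividing by it and using induction on the rank, we see that every invariant subspace comes from a $\theta$-invariant subspace. As $F$ is flat, every saturated invariant subsheaf of $V$ is therefore $C^{-1}E'$ for a saturated Higgs subsheaf $E'\subset E$. Its slope is $p\mu(E')\le p\mu(E)=\mu(V)$.

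(c) By induction we may assume that $I\simeq k$. Work on an affine open set $U$ with a lift $\Phi$, on which $M$ is free. Lift the connection matrix of $M$ to a matrix $\tilde a$ over $B$. Its curvature $o$ is a $2$-cocycle of the Higgs complex of $\End E$. The lifts of $M$ are given by the $1$-cochains with coboundary $-o$, and isomorphisms between lifts are given by $0$-cochains.

The lifts of $C^{-1}M$ have the same description in the de Rham complex of $\End V$, with $\zeta(\tilde a)$ and $\zeta(o)$. By \eqref{qis} for $\End E$, the functor $C^{-1}$ is an equivalence between the two groupoids of lifts on $U$. These groupoids form stacks for the Zariski topology, and such sets $U$ form a basis. So $C^{-1}$ is also an equivalence between the groupoids of global lifts.
\end{proof}

\subsection{Nilpotent Higgs bundles}
We return to the complex numbers.

\begin{proposition}\label{lift}
Let $(E,\theta)$ be a semistable logarithmic Higgs bundle with vanishing rational Chern classes and $\theta^r=0$. Let $E_B$ be a deformation of this Higgs bundle over an Artin local $\C$-algebra $B$. Then, for every $N\geq2$, $E_B$ extends to a bundle with $\lambda$-connection over $B[\lambda]/(\lambda^N)$.
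\end{proposition}
\begin{proof}
\emph{Step 1: a bounded family.} Spread out over $S=\Spec\Lambda$, where $\Lambda\subset\C$ is finitely generated and smooth over $\mathbb Z$. We obtain a polarized smooth projective pair $(\mathcal X,\mathcal D)$ with geometrically connected fibres, a free $\Lambda$-algebra $\mathcal B=\Lambda\oplus\mathfrak b$ with $\mathfrak b^b=0$, and a Higgs bundle $\mathcal E_{\mathcal B}$ deforming $\mathcal E$. After shrinking $S$, the Higgs bundle $\mathcal E$ is semistable on every geometric fibre. Put $\ell=b+N$ and $P(j)=r\chi(\cO_X(jH))$.

Choose $c\geq0$ such that $T_{\mathcal X/S}(-\log\mathcal D)(c)$ is globally generated. Let $V$ be a bundle of rank $r$ with a semistable connection on a geometric fibre. No proper nonzero step $V_i$ of its Harder--Narasimhan filtration is invariant. So there is a nonzero linear map $V_i\to(V/V_i)(c)$, and
\[
\mu_{\max}(V)\le\mu(V)+(r-1)cH^n .
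\]
By Theorem \ref{langer}(d) there is an $m$ such that $V(m)$ is globally generated and has no higher cohomology for all such $V$ with Hilbert polynomial $P$. We choose $m$ so that this also holds for the fibres of $\mathcal E$.

\emph{Step 2: a parameter scheme.} Put $T=S\times_{\mathbb Z}S$. Two factors are needed because $C^{-1}$ twists the variety by Frobenius but does not twist the coefficient ring. The scheme $\mathcal X\times_{\mathbb Z}\Spec\mathcal B$ is flat and projective over $T$. Let $Q\to T\times\mathbb A^1$ classify the locally free quotients of $\cO(-m)^{P(m)}$ on it with Hilbert polynomial $(\dim B)P$, together with a $\mathcal B$-linear $\lambda$-connection. It is affine and of finite type over an open part of a Quot scheme, so it is of finite type over $T$.

Let $Q_1$ be its fibre at $\lambda=1$. The generic points of $T$ have characteristic zero. Hence there is a dense open $T^\circ\subset T$ over which $Q_1$ is, as a set, a finite union of locally closed subschemes smooth over $T^\circ$.

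For $s:\Lambda\to\overline{\mathbb F}_p$, put $s'=\sigma\circ s$. Call $s$ \emph{good} if $p>2r\ell^2$ and $(s,s')\in T^\circ$. We claim that good points are dense in $S$. After inverting an integer, $S$ is finite and surjective over an affine space with coordinates $x_1,\dots,x_d$. The complement of $T^\circ$ lies in the zero set of a nonzero $g\in\mathbb Z[x,y]$. For large $p$, the polynomial $g(x_1,\dots,x_d,x_1^p,\dots,x_d^p)$ is nonzero modulo $p$, so a good point exists. Applying this to $T^\circ\cap(S^\circ\times S^\circ)$, for any nonempty open $S^\circ\subset S$, proves the claim.

\emph{Step 3: lifting to a $p$-connection.} Let $s$ be good. Lift it to $\tilde s:\Lambda\to W=W(\overline{\mathbb F}_p)$ and put $\tilde s'=\sigma\circ\tilde s$. Set
\[
Y=\mathcal X\otimes_{\tilde s}W,\qquad Y'=\mathcal X\otimes_{\tilde s'}W,\qquad B_s=\mathcal B\otimes_{\tilde s'}W/p^N .
\]
Then $\m_{B_s}^\ell=0$. The fibre $M$ of $\mathcal E_{\mathcal B}$ at $s'$ is a Higgs bundle on $Y'\otimes B_s/p$. Let $V$ be the restriction of $C^{-1}M$ to the closed fibre of $Y$. By Lemma \ref{cartier}(a) and (b), $V$ is a semistable connection and $\ch_i(V)=p^i\ch_i(\mathcal E_s)$. The Chern classes of $E$ vanish and intersection numbers are constant in families, so $V$ has Hilbert polynomial $P$.

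By Step 1, a basis of $H^0(V(m))$ lifts to generating sections of $(C^{-1}M)(m)$. Thus $C^{-1}M$ gives a point of $Q_1$ over $(s,s')$. This point lies on a subscheme smooth over $T^\circ$, so it lifts to a $W/p^N$-point over $(\tilde s,\tilde s')$. By Lemma \ref{cartier}(c), $M$ lifts to a bundle with $p$-connection over $B_s$.

\emph{Step 4: replacing $p$ by $\lambda$.} We use an ultraproduct, as in \cite{AK}. Let $Q_\Delta\to S\times\mathbb A^1$ be the restriction of $Q$ to the diagonal of $T$. After shrinking $S$, generating sections of $\mathcal E_{\mathcal B}(m)$ give a section $z:S\to Q_\Delta$ over $\lambda=0$, with image in an affine open set $\Spec\mathcal P$. These sections lift to the bundle found in Step 3. So for each good $s$ we have a homomorphism
\[
q_s:\mathcal P\to W/p^N,\qquad q_s(\lambda)=p,\qquad q_s\equiv s'\circ z^*\pmod p .
\]

By density, there is an ultrafilter on the set of good points which contains $\{s:s(f)\neq0\}$ for every nonzero $f\in\Lambda$. Let $\mathcal W$ be the ultraproduct of the rings $W/p^N$. The $q_s$ define a homomorphism $\mathcal P\to\mathcal W$. The ring $\mathcal W$ is local, and its maximal ideal is generated by the image $\pi$ of $\lambda$, where $\pi^N=0\neq\pi^{N-1}$. The ring $\Lambda$ injects into the residue field $\Omega$. Hence $\mathcal W$ contains $\mathrm{Frac}\,\Lambda$, which extends to a coefficient field since the characteristic is zero. Thus $\mathcal W\simeq\Omega[\lambda]/(\lambda^N)$ as a $\Lambda[\lambda]$-algebra.

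The sections of $Q_\Delta$ modulo $\lambda^N$ which extend $z$ form a scheme of finite type over $\mathrm{Frac}\,\Lambda$. We have found an $\Omega$-point of this scheme. Therefore it has a $\C$-point, which is the required extension.
\end{proof}

\begin{corollary}\label{nil}
The Higgs bundles of Proposition \ref{lift} satisfy $(\mathrm{At})$.
\end{corollary}
\begin{proof}
Put $\widetilde R_0=\widetilde R/\lambda$ and $B=\widetilde R_0/\m^N$. Proposition \ref{lift} and Lemma \ref{slice} give a $\C[[\lambda]]$-algebra map $\widetilde R\to B[\lambda]/(\lambda^N)$ lifting the projection to $B$. It induces a surjection
\[
\widetilde R/\m^N\to\widetilde R_0[[\lambda]]/\m^N .
\]
Filtering by powers of $\lambda$ shows that the source has length at most $\sum_{j<N}\dim\widetilde R_0/\m^{N-j}$. This is the length of the target, so the map is an isomorphism.

Thus $\partial/\partial\lambda$ gives a derivation $\delta:\widetilde R\to\widetilde R/\m^{N-1}$ with $\delta\lambda=1$. Applying $\delta$ to the equation $\D^2=0$ of the universal deformation gives $[\D,\partial_E+\delta a]=0$ modulo $\m^{N-1}$. Every $\lambda$-deformation is gauge equivalent to one induced from some $\widetilde R/\m^{N-1}$.
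\end{proof}

\subsection{Semistable parabolic Higgs bundles}
\begin{proposition}\label{log}
A semistable logarithmic Higgs bundle with $c_1(E)=0$ in $H^2(X,\mathbb Q)$ and $\Delta(E)H^{n-2}=0$ satisfies $(\mathrm{At})$.
\end{proposition}
\begin{proof}
By Theorem \ref{langer}(b), all rational Chern classes of $E$ vanish. The graded Higgs sheaf $E^{\mathrm{gr}}$ of Theorem \ref{langer}(c) has the same Chern classes, so it is locally free by (b). Its Higgs field is nilpotent, so it satisfies $(\mathrm{At})$ by Corollary \ref{nil}. The Rees construction gives a family of Higgs bundles over $\mathbb A^1$ with fibre $E^{\mathrm{gr}}$ at $0$ and $(E,t\theta)$ at $t\ne0$.

Let $Q$ be the parameter scheme above, now over $\C$, with $B=\C$ and $m$ large. Near $t=0$ the family comes from a map to $Q$. Let $q_0$ be the image of $0$, and let $\Spec O$ be an affine neighbourhood of $q_0$ on which $H^1(E_q(m))=0$. The obstruction to extending the universal $\lambda$-connection $\mathcal U$ to a $(\lambda+\epsilon)$-connection is a class
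\[
\kappa\in\HH^2\big(X\times\Spec O,\ \End\mathcal U\otimes\Omega_X^\bullet(\log D)\big),
\]
compatible with base change. This hypercohomology is computed, after any base change, by a bounded complex of finite projective $O$-modules. By $(\mathrm{At})$ for $E^{\mathrm{gr}}$, the class $\kappa$ vanishes on every infinitesimal neighbourhood of $q_0$. By the theorem on formal functions, it vanishes on a Zariski neighbourhood.

For $q$ in that neighbourhood, every $\lambda$-deformation of $E_q$ comes from a map to $Q$, because sections of $E_q(m)$ lift. So $(E,t\theta)$ satisfies $(\mathrm{At})$ for some $t\neq0$. The rescaling $(\lambda,\nabla)\mapsto(t\lambda,t\nabla)$ gives $(\mathrm{At})$ for $(E,\theta)$.
\end{proof}

Let $f:Y\to X$ be a finite Galois cover with group $\Gamma$, such that $Y$ is smooth and $D_Y=f^{-1}(D)_{\mathrm{red}}$ has simple normal crossings. Suppose that every divisor $w_{ij}f^*D_i$ is integral. Then the sheaves $\bigoplus_j\cO_Y(\sum_iw_{ij}f^*D_i)f^*e_j$ glue to a logarithmic Higgs bundle $\widetilde E$ with $\ch(\widetilde E)=f^*\ch(E_*)$ \cite{Bi,IS}. If $(E_*,\theta)$ is semistable, then $\widetilde E$ is $f^*H$-semistable, because a maximal destabilizing Higgs subsheaf is $\Gamma$-invariant and descends.

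\begin{lemma}\label{cover}
If $\widetilde E$ satisfies $(\mathrm{At}_0)$, then so does $(E_*,\theta)$.
\end{lemma}
\begin{proof}
We have
\[
\big(f_*(\End\widetilde E\otimes\Omega^j_Y(\log D_Y))\big)^\Gamma=\End E_*\otimes\Omega^j_X(\log D).
\]
Indeed, both sides are reflexive, and in codimension one the equality is immediate from the local form $z=y^m$ of $f$.

A projective $\lambda$-deformation $\D$ pulls back to one of $\widetilde E$. Filter by powers of $\m_A$ and by the holomorphic form degree. The equality above then shows that $f^*$ is a quasi-isomorphism from $(K_0\otimes A,[\D,\cdot\,])$ to the $\Gamma$-invariant part of the corresponding complex on $Y$. So $f^*$ is injective on cohomology. It sends the trace-free part of $[\D,\partial_E]$ to that of $[f^*\D,f^*\partial_E]$, which is exact.
\end{proof}

\begin{theorem}\label{vanishing}
Hypothesis \textup{(H)} implies $(\mathrm{At}_0)$.
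\end{theorem}
\begin{proof}
By Proposition \ref{kahler}, and after scaling $\omega$, we may assume that $[\omega]=c_1(H)$.

We first make the weights rational. Condition $(\mathrm{At}_0)$ depends only on the flags. Keep the flags fixed, and let the vector $w$ of distinct weights vary near its given value $w^0$, with $w\geq0$. Semistability is the system of inequalities
\[
\rk(E')\deg E_*-r\deg E'_*\geq0
\]
for the saturated invariant subsheaves $E'\subset E$. The left sides are affine functions of $w$ with integer coefficients. Their linear parts lie in a finite set, and their constant terms are bounded below. So near $w^0$ the semistable weights form a rational polyhedron. Let $\Pi$ be the face containing $w^0$ in its relative interior.

For rational weights, a cover as above exists by \cite[Theorem 17]{Kw}. By Theorem \ref{langer}(a), the polynomial $q(w)=\Delta(E_*)H^{n-2}$ is therefore nonnegative at the rational points of $\Pi$ near $w^0$. As $q(w^0)=0$, the point $w^0$ is a local minimum of $q|_\Pi$. The critical locus of $q$ on the affine span of $\Pi$ is a rational affine subspace through $w^0$, and $q$ vanishes on it. A rational point of this subspace near $w^0$ gives weights which still satisfy (H).

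By Lemma \ref{cover} we may now assume that all weights are zero. Apply the Bloch--Gieseker construction \cite[Theorem 4.1.10]{Lz} to a very ample bundle $\det E\otimes\cO(rjH)$. The resulting cover is pulled back from a general translate of the $r$-th power map of projective space, so it is Galois. By Lemma \ref{cover} again, we may assume that $\det E=M^{\otimes r}$ for a line bundle $M$.

Every operator $P$ on $E$ over a derivation then induces one on $M$, and so an operator $P^\natural$ on $E\otimes M^{-1}$. The map $P\mapsto P^\natural$ respects commutators and sends an element of $K$ to its trace-free part. If $\D$ is a projective $\lambda$-deformation, then $\D^\natural$ is a $\lambda$-deformation of $(E\otimes M^{-1},\theta^\natural)$. Proposition \ref{log} gives $b$ with $[\D^\natural,\partial_E^\natural+b]=0$. Hence $[\D,\partial_E+b]$ is scalar.
\end{proof}

\section{Structure of Kuranishi space}
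For $a\in K_0^1$ and $\alpha\in\cA^1$, the equation $(\D_0+\cL^E_\phi+a+\alpha)^2=0$ splits in two. Its trace-free part does not involve $\alpha$, and its trace does not involve $a$. Accordingly, we consider the germs
\begin{align*}
Z_0&=\{(\phi,a)\in Kur_{(X,D)}\times C_0:(\D_0+\cL^E_\phi+a)^2\text{ is scalar}\},\\
Z_1&=\{(\phi,\alpha)\in Kur_{(X,D)}\times C_1:\tr(\D_0+\cL^E_\phi+\alpha)^2=0\}.
\end{align*}
They are finite-dimensional analytic germs. Indeed, as in Kuranishi's construction, the implicit function theorem expresses $a$ and $\alpha$ in terms of $\phi$ and their harmonic parts. The fibre of $Z_0$ over $\phi=0$ is $Kur_{K_0}$.

\subsection{The trace-free part}
\begin{theorem}\label{split}
Let $X$ be any compact complex manifold. If $(E_*,\theta)$ satisfies $(\mathrm{At}_0)$, then $Z_0\simeq Kur_{K_0}\times Kur_{(X,D)}$ over $Kur_{(X,D)}$.
\end{theorem}
\begin{proof}
Let $\D=\D_0+\lambda\partial_E+a$ be the universal projective $\lambda$-deformation over $R$. Put $R_0=R/\lambda$. Let $\cK=K_0\hot R$, with differential $[\D,\cdot\,]$.

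\emph{Step 1: $R\simeq R_0[[\lambda]]$.} By $(\mathrm{At}_0)$, the reduction of $\D$ modulo $\m^j$ extends to a projective $(\lambda+\epsilon)$-deformation $\D+\epsilon(\partial_E+b)$, with $b$ trace-free. By Lemma \ref{slice}, this gives a derivation $R\to R/\m^j$ sending $\lambda$ to $1$. Such derivations form an inverse system of nonempty finite-dimensional affine spaces. Its limit is nonempty, so $R$ has a derivation $\delta$ with $\delta\lambda=1$. By Zariski's lemma on derivations, the map
\[
R\to R_0[[\lambda]],\qquad x\mapsto\sum_j(\delta^jx\bmod\lambda)\,\frac{\lambda^j}{j!}
\]
is an isomorphism. In particular, $\lambda$ is a nonzerodivisor on $\cK$.

\emph{Step 2: $H^2(\cK)$ has no $\lambda$-torsion.} Let $\mathfrak h$ be the Lie algebra of operators $v+f$, where $v$ is a derivation of $R$ with $v\lambda=0$, and $f\in\cK^0$. The element
\[
[v+f,\D]=v(a)+[f,\D]
\]
is a $1$-cocycle of $\cK$. Every $1$-cocycle $b$ has this form. Indeed, $\D+\epsilon b$ is a projective $\lambda$-deformation over $R[\epsilon]$, and we apply Lemma \ref{slice} with $J=(\epsilon)$.

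In the same way, every $1$-cocycle of $\cK/\lambda$ is $[v+f,\D]$ with $v$ a derivation of $R_0$ and $f\in\cK^0/\lambda$. By Step 1, $v$ and $f$ lift to $R$. So $H^1(\cK)\to H^1(\cK/\lambda)$ is surjective. The long exact sequence for multiplication by $\lambda$ proves the claim.

\emph{Step 3: deformations after inverting $\lambda$.} Let $A$ be an Artin local $\C$-algebra. Suppose that $c\in\cK^1[\lambda^{-1}]\otimes\m_A$ and that $(\D+c)^2$ is scalar. We claim that
\[
\D+c=e^h\D e^{-h}\quad\text{for some }h\in\mathfrak h[\lambda^{-1}]\otimes\m_A .
\]
By induction on the length of $A$, we may assume after a conjugation that $c$ has coefficients in an ideal killed by $\m_A$. Then $c$ is a cocycle, and $c=[h,\D]$ by Step 2.

\emph{Step 4: extension over $Kur_{(X,D)}$.} Let $\widehat\cO$ be the complete local ring of $Kur_{(X,D)}$, with universal element $\phi$. We construct, order by order in $\widehat\cO$, an operator $\widetilde\D=\D+\cL^E_\phi+c$ with scalar square.

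Let $A=\widehat\cO/\m^{j+1}$ and $I=\m^j/\m^{j+1}$, where $j\geq1$. Suppose that $c\in\cK^1\otimes\m_A$ solves the problem modulo $I$. The trace-free part $o$ of $\widetilde\D^2$ lies in $\cK^2\otimes I$. It is a cocycle because $[\widetilde\D,\widetilde\D^2]=0$.

Put $g=e^{\iota_\phi/\lambda}$. By \eqref{cartan}, $g^{-1}\widetilde\D g$ is an operator over $\db+\lambda\partial$. Up to a scalar form, it is therefore $\D+c'$ with $c'\in\cK^1[\lambda^{-1}]\otimes\m_A$. Conjugation by $g$ preserves the scalars, and it fixes $o$ because $\m_AI=0$. So $o$ is also the trace-free part of $(\D+c')^2$. Apply Step 3 over $A/I$ and lift $h$ to $A$. Then
\[
\D+c'=e^h\D e^{-h}+x,\qquad x\in\cK^1[\lambda^{-1}]\otimes I .
\]
The first term on the right has scalar square, so $o=[\D,x]$. Thus the class of $o$ in $H^2(\cK)\otimes I$ is killed by a power of $\lambda$. It vanishes by Step 2. Hence $c$ can be corrected by an element of $\cK^1\otimes I$ to a solution over $A$.

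\emph{Step 5: the isomorphism.} Pass to the limit, set $\lambda=0$, and apply Lemma \ref{slice} with the ideal generated by $\m_{\widehat\cO}$. We obtain an $\widehat\cO$-algebra map
\[
\psi:\widehat\cO_{Z_0}\to R_0\hot\widehat\cO
\]
which is the identity of $R_0$ modulo $\m_{\widehat\cO}$. So $\psi$ is surjective. Its target is flat over $\widehat\cO$, so $\ker\psi=\m_{\widehat\cO}\ker\psi$. By Nakayama's lemma, $\psi$ is an isomorphism.

Morphisms $Kur_{K_0}\times Kur_{(X,D)}\to Z_0$ over $Kur_{(X,D)}$ are given by solutions of a finite system of analytic equations. By Artin's approximation theorem \cite{Ar}, there is a convergent one, $\psi'$, which agrees with $\psi$ to first order. Then $\psi'\psi^{-1}$ is a surjective endomorphism of a Noetherian ring, hence an automorphism. So $\psi'$ is an isomorphism of analytic germs.
\end{proof}

\subsection{The trace part and vector fields}
\begin{proposition}\label{trace}
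If $X$ is K\"ahler, then sending $(\phi,\alpha)$ to the harmonic part of $\alpha$ together with $\phi$ gives an isomorphism $Z_1\simeq\HH\times NL$.
\end{proposition}
\begin{proof}
Let $\phi$ be an $A$-point of $Kur_{(X,D)}$, defining $(X_A,D_A)$. We recall Deligne's argument \cite{D1}. The logarithmic Hodge spectral sequence of $(X,D)$ degenerates \cite{D2}. So $(\cA,\db)$ and $(\cA,\db+\partial)$ have cohomology of the same total dimension $\beta$.

The cohomology of $(\cA\otimes A,\db+\cL_\phi)$ has length at most $\beta\dim A$. Its length is at least that of the cohomology of $\db+\partial+\cL_\phi$, which is $\beta\dim A$ by \eqref{cartan}. So equality holds for all $A$. It follows that $(\db+\cL_\phi)$-cocycles lift along surjections of Artin rings, and that the Hodge cohomology is free and commutes with base change.

The solutions $\alpha\in\cA^1\otimes\m_A$ of the trace equation describe the extensions of $(\det E,\tr\theta)$ to $(X_A,D_A)$. The form $\tr\theta$ always extends, and $H^1(\cO_{X_A})\to H^1(\cO_X)$ is surjective. By the exponential sequence, a solution exists exactly when $c_1(E)$ maps to zero in $H^2(\cO_{X_A})$, that is, when $\phi\in NL(A)$.

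In that case the solutions form a torsor under the cocycles in $\cA^1\otimes\m_A$. So if $\m_AI=0$, every solution over $A/I$ lifts to $A$. If it takes values in $C_1$, its lifts with values in $C_1$ form a torsor under $\HH\otimes I$. By induction on the length of $A$, the map $Z_1\to\HH\times NL$ is bijective on $A$-points. Hence it is an isomorphism.
\end{proof}

\begin{proposition}\label{fields}
Assume \textup{(H)}. The connecting map $H^0(KS)\to H^1(K)=H^1(K_0)\oplus\HH$ of \eqref{exact} sends $\xi$ to a fixed nonzero multiple of $(0,\xi\lrcorner\,c_1(E))$.
\end{proposition}
\begin{proof}
The image of $\xi$ is the class of $[\D_0,\cL^E_\xi]$. Put $u=\theta(\xi)=[\D_0,\iota_\xi]$. It is a holomorphic section of $\End E_*$ which commutes with $\theta$. For $\D'=\partial_E+b_X$ with $b_X\in K^1$, the Jacobi identity gives
\begin{equation}\label{jacobi}
[\D_0,\cL^E_\xi+\iota_\xi b_X]=-[\D',u]-\iota_\xi[\D_0,\D'] .
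\end{equation}
Take $b_X=0$ and take the trace. The function $\tr u$ is constant, and $\tr\theta$ is closed. What remains is $-\iota_\xi\tr[\db_E,\partial_E]$, which represents a nonzero multiple of $\xi\lrcorner\,c_1(E)$.

For the trace-free part, let $T$ be an elliptic curve with invariant form $dz$ and integral K\"ahler form $\omega_T$. On $(X\times T,D\times T)$, equip the pullback of $E_*$ with the Higgs field $\theta+u\,dz$. This satisfies (H) for $\omega+\omega_T$. The condition on $\Delta$ is clear. The degree of an invariant subsheaf is a positive combination of its degrees on general fibres $\{x\}\times T$ and $X\times\{z\}$. On the first it is a subsheaf of a trivial bundle, and on the second it is $\theta$-invariant. This gives semistability.

Apply Theorem \ref{vanishing} on $X\times T$ with $A=\C$, and average the resulting $b$ over the translations of $T$. Then $b=b_X+f\,dz+f'\,d\bar z$ with $b_X\in K^1$ and $f,f'\in K^0$. Consider the terms free of $dz$ and $d\bar z$, and the coefficient of $dz$. They show that
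\[
[\D_0,\D']\qquad\text{and}\qquad[\D_0,f]+[\D',u]
\]
are scalar. By \eqref{jacobi}, $[\D_0,\cL^E_\xi+\iota_\xi b_X-f]$ is scalar. So the component in $H^1(K_0)$ vanishes.
\end{proof}

\subsection{The product decomposition}
\begin{theorem}\label{main}
Under \textup{(H)} there is an isomorphism of analytic germs over $Kur_{(X,D)}$
\[
Kur_{(X,D,E_*,\theta)}\times(\C^e,0)\simeq Kur_{(E_*,\theta)}\times NL .
\]
The decomposition \eqref{product} holds if and only if $e=0$ and $NL=Kur_{(X,D)}$. In particular it holds if $c_1(E_*)=0$ in $H^2(X,\mathbb R)$.
\end{theorem}
\begin{proof}
By Proposition \ref{fields}, the image of $H^0(KS)\to H^1(K)$ is a subspace $\HH_e\subset\HH$ of dimension $e$. Write $\HH=\HH_e\oplus\HH'$. Let $C_1'\subset C_1$ consist of the elements whose harmonic part lies in $\HH'$.

The coboundaries $B^1(L)$ map onto $B^1(KS)$, with kernel $B^1(K)\oplus\HH_e$. So $C_X\oplus C_0\oplus C'_1$ is a complement of $B^1(L)$. For this complement, $Kur_L$ is the subgerm of $Z_0\times_{Kur_{(X,D)}}Z_1$ defined by $\alpha\in C_1'$. Theorems \ref{vanishing} and \ref{split} and Proposition \ref{trace} give
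\[
Kur_L\simeq Kur_{K_0}\times\HH'\times NL
\]
over $Kur_{(X,D)}$. Multiplying by $\HH_e$ proves the first assertion.

The right side is a closed subgerm of $Kur_{(E_*,\theta)}\times Kur_{(X,D)}$. A Noetherian ring is not isomorphic to a proper quotient of itself, so the second assertion follows.

If $c_1(E_*)=0$, then $c_1(E)$ is a linear combination of the classes $[D_i]$. These vanish in $H^1(\Omega_X^1(\log D))$, so $e=0$. The line bundles $\cO(D_i)$ extend to every deformation of $(X,D)$, so $NL=Kur_{(X,D)}$.
\end{proof}

\begin{corollary}\label{curve}
On a compact Riemann surface, \eqref{product} holds for every semistable parabolic Higgs bundle, except when $X$ is elliptic, $D=\emptyset$ and $\deg E\neq0$.
\end{corollary}
\begin{proof}
Hypothesis (H) holds after scaling $\omega$, and $NL=Kur_{(X,D)}$ since $H^2(\cO_X)=0$. The spaces $H^0(T_X(-\log D))$ and $H^1(\cO_X)$ are both nonzero only if $X$ is elliptic and $D=\emptyset$. In that case $e\neq0$ exactly when $\deg E\ne0$.
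\end{proof}

\subsection{Examples}
\begin{example}\label{cubic}
This is a Higgs version of the Heisenberg example of \cite{GM1}. Let $M$ be a line bundle of nonzero degree on an elliptic curve. Let $X=\mathbb P(\cO\oplus M)$, let $D$ be the union of the zero and infinity sections, and let $(E,\theta)=(\cO_X^r,0)$ with $r\geq2$.

A metric of constant curvature on $M$ gives a logarithmic $(1,0)$-form $\eta$ with $\db\eta=dz\wedge d\bar z$. The forms $dz,\eta$ are a smooth frame of $\Omega^1_X(\log D)$, and $H^*(\cO_X)=\bigwedge(d\bar z)$. So $\bigwedge(dz,d\bar z,\eta)\otimes\mathfrak{gl}_r\subset K$ is a quasi-isomorphism. The Maurer--Cartan equation for $x\,dz+y\,d\bar z+w\,\eta$ reads $w=-[x,y]$ and $[x,w]=[y,w]=0$. Hence
\[
Kur_{(E,\theta)}\simeq\{(x,y)\in\mathfrak{gl}_r^2:[x,[x,y]]=[y,[x,y]]=0\}.
\]
This germ is not a quadratic cone, so $K$ is not formal. Theorem \ref{main} nevertheless gives \eqref{product}.
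\end{example}

\begin{example}\label{K3}
Let $X$ be a projective elliptic K3 surface with an ample divisor $H$, and let $D=\emptyset$. Let $E=M\oplus M^{-1}$ with $c_1(M)\neq0$, and let $\theta=0$. Then $c_1(E)=0$, so $e=0$ and $NL=Kur_X$.

Up to a constant, the connecting map $H^1(T_X)\to H^2(K)$ sends $\phi$ to the diagonal matrix with entries $\pm\phi\lrcorner\,c_1(M)$. It is nonzero, since the pairing $H^1(T_X)\times H^1(\Omega_X^1)\to H^2(\cO_X)$ is perfect. Therefore
\[
\dim H^1(L)<\dim H^1(K)+\dim H^1(T_X),
\]
and the conclusion of Theorem \ref{main} fails.

If $c_1(M)$ is the class of an elliptic fibre, then all Chern classes of $E$ vanish but $E$ is unstable. If $c_1(M)\cdot H=0$, then $E$ is polystable but $\Delta(E)\neq0$. So neither semistability nor the vanishing of the discriminant can be removed from (H).
\end{example}

\begin{thebibliography}{BBT}
\bibitem[Ar]{Ar} M. Artin, On the solutions of analytic equations, Invent. Math. 5 (1968).
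\bibitem[AK]{AK} J. Ax, S. Kochen, Diophantine problems over local fields I, Amer. J. Math. 87 (1965).
\bibitem[BBT]{BBT} B. Bakker, Y. Brunebarbe, J. Tsimerman, The linear Shafarevich conjecture for quasiprojective varieties and algebraicity of Shafarevich morphisms, arXiv:2408.16441.
\bibitem[Bi]{Bi} I. Biswas, Parabolic bundles as orbifold bundles, Duke Math. J. 88 (1997).
\bibitem[Ca]{Ca} S. Cao, An analytic construction of the universal moduli space of $\mathrm{SL}_r(\C)$-Higgs bundles, arXiv:2609.25807.
\bibitem[D1]{D1} P. Deligne, Th\'eor\`eme de Lefschetz et crit\`eres de d\'eg\'en\'erescence de suites spectrales, Publ. Math. IH\'ES 35 (1968).
\bibitem[D2]{D2} P. Deligne, Th\'eorie de Hodge II, Publ. Math. IH\'ES 40 (1971).
\bibitem[DI]{DI} P. Deligne, L. Illusie, Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham, Invent. Math. 89 (1987).
\bibitem[Fa]{Fa} G. Faltings, Crystalline cohomology and $p$-adic Galois representations, in: Algebraic Analysis, Geometry, and Number Theory, Johns Hopkins Univ. Press, 1989.
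\bibitem[Fe]{Fe} S. Fersi, Lifting the local logarithmic Cartier transform modulo $p^n$, arXiv:2611.20395.
\bibitem[FM]{FM} D. Fiorenza, M. Manetti, A period map for generalized deformations, J. Noncommut. Geom. 3 (2009).
\bibitem[GM1]{GM1} W. Goldman, J. Millson, The deformation theory of representations of fundamental groups of compact K\"ahler manifolds, Publ. Math. IH\'ES 67 (1988).
\bibitem[GM2]{GM2} W. Goldman, J. Millson, The homotopy invariance of the Kuranishi space, Illinois J. Math. 34 (1990).
\bibitem[Hu]{Hu} L. Huang, On joint moduli spaces, Math. Ann. 302 (1995).
\bibitem[IS]{IS} J. Iyer, C. Simpson, A relation between the parabolic Chern characters of the de Rham bundles, Math. Ann. 338 (2007).
\bibitem[KP]{KP} H. Kasuya, V. Purho, On splittings of deformations of pairs of complex structures and holomorphic vector bundles, arXiv:2511.04134.
\bibitem[Ka]{Ka} N. Katz, Nilpotent connections and the monodromy theorem, Publ. Math. IH\'ES 39 (1970).
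\bibitem[Kw]{Kw} Y. Kawamata, Characterization of abelian varieties, Compositio Math. 43 (1981).
\bibitem[LSZ]{LSZ} G. Lan, M. Sheng, K. Zuo, Semistable Higgs bundles, periodic Higgs bundles and representations of algebraic fundamental groups, J. Eur. Math. Soc. 21 (2019).
\bibitem[La1]{La1} A. Langer, Semistable sheaves in positive characteristic, Ann. of Math. 159 (2004).
\bibitem[La2]{La2} A. Langer, Semistable modules over Lie algebroids in positive characteristic, Doc. Math. 19 (2014).
\bibitem[La3]{La3} A. Langer, Nearby cycles and semipositivity in positive characteristic, J. Eur. Math. Soc. 24 (2022); numbering as in arXiv:1902.05745.
\bibitem[Laz]{Lz} R. Lazarsfeld, Positivity in Algebraic Geometry I, Springer, 2004.
\bibitem[LZ]{LZ} J. Li, X. Zhang, Existence of approximate Hermitian--Einstein structures on semi-stable Higgs bundles, Calc. Var. Partial Differential Equations 52 (2015).
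\bibitem[NZ]{NZ} Y. Nie, X. Zhang, A note on semistable Higgs bundles over compact K\"ahler manifolds, Ann. Global Anal. Geom. 48 (2015).
\bibitem[OV]{OV} A. Ogus, V. Vologodsky, Nonabelian Hodge theory in characteristic $p$, Publ. Math. IH\'ES 106 (2007).
\bibitem[O1]{O1} T. Ono, Deformations of holomorphic-Higgs pairs, arXiv:2212.11495.
\bibitem[O2]{O2} T. Ono, Structure of the Kuranishi spaces of pairs of K\"ahler manifolds and polystable Higgs bundles, arXiv:2310.06439.
\bibitem[Sc]{Sc} D. Schepler, Logarithmic nonabelian Hodge theory in characteristic $p$, arXiv:0802.1977.
\bibitem[Sh]{Sh} A. Shiho, Notes on generalizations of local Ogus--Vologodsky correspondence, arXiv:1206.5907.
\bibitem[S1]{S1} C. Simpson, Higgs bundles and local systems, Publ. Math. IH\'ES 75 (1992).
\bibitem[S2]{S2} C. Simpson, The Hodge filtration on nonabelian cohomology, arXiv:alg-geom/9604005.
\bibitem[Xu]{Xu} D. Xu, Lifting the Cartier transform of Ogus--Vologodsky modulo $p^n$, arXiv:1705.06241.
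\end{thebibliography}

\end{document}
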